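# Removing the Sign Problem from Pseudo-Marginal MCMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct positive unbiased estimators of an unnormalised density that can be accessed only through signed, unbounded estimates. Jacob and Thiery (2015) proved that the density cannot be estimated in this way one point at a time, and existing methods accordingly need known bounds or signed weights. We show that queries at other parameter values can move the negative part of an estimate into the normalising constant, which MCMC ignores. Given unbiased estimates of the log-density, one tuning-free estimator is exact whenever their lower tails have an integrable envelope. The envelope need not be known, and its integrability is necessary. With uniformly bounded moments of order above two, the estimator has bounded relative variance at constant expected cost. We extend this to signed estimates of the density itself and to reciprocals. For undirected graphical models we give a version of polynomial expected cost that is exact for every model, and has bounded variance whenever the underlying Markov chains mix.

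## 1 Problem, motivation and background

Suppose that we wish to sample from

$$
\pi(d\theta)\propto a(\theta)\,f(m(\theta))\,\nu(d\theta). \tag{1}
$$

Here $\nu$ is a probability measure on a space $\Theta$ from which we can draw, and $a\ge0$ and $f>0$ are known functions. We cannot evaluate $m$. Instead we have an *oracle*, that is, a Markov kernel $(P_\theta)$ from $\Theta$ to $\mathbb R$. A query at $\theta$ returns an independent draw $X\sim P_\theta$, which is integrable with mean $m(\theta)$.

Three cases are common. If $X$ estimates a log-likelihood, then $f(m)=e^m$. If $X$ is a possibly negative estimate of a likelihood, then $f(m)=m$. If $X$ estimates a partition function, then $f(m)=1/m$.

By an *estimator* we mean a randomised procedure which, on input $\theta$, almost surely makes finitely many queries and returns a number $L(\theta)\ge0$. We call it *exact* for an oracle if

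$$
\mathbb E L(\theta)=K f(m(\theta))\quad\text{for }\nu\text{-almost every }\theta, \tag{2}
$$

where $K\in(0,\infty)$ may depend on the oracle but not on $\theta$. We measure its noise by

$$
s(L)=\sup_\theta \frac{\mathbb E[L(\theta)^2]}{(\mathbb EL(\theta))^2}.
$$

Property (2) is what the pseudo-marginal algorithm requires (Andrieu and Roberts, 2009). From the state $(\theta,L)$, this algorithm proposes $\theta'$ from a $\nu$-density $Q(\theta,\cdot)$, draws $L'=L(\theta')$, and accepts $(\theta',L')$ with probability

$$
1\wedge\frac{a(\theta')L'\,Q(\theta',\theta)}{a(\theta)L\,Q(\theta,\theta')}. \tag{3}
$$

The chain is reversible, and the $\theta$-marginal of its invariant law is $\pi$. The value of $K$ is never used. Our aim is to determine when exact estimators exist if no bound on the noise is known.

### 1.1 The sign problem

Random truncation of a telescoping series yields unbiased estimates of a great many quantities (Rhee and Glynn, 2015). These estimates can be negative, so they cannot be placed in (3).

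Jacob and Thiery (2015) identify exact inference without density evaluations as an important open question, and examine whether this defect can be repaired. They consider algorithms that must turn independent copies of $X$ into a nonnegative unbiased estimate of $f(\mathbb EX)$. They show that none exists for real-valued $X$ and non-constant $f:\mathbb R\to\mathbb R^+$ (their Theorem 2.1). They also rule out $f(m)=m$ when $m$ is known to be positive (Lemma 2.1), and $f(m)=1/m$ when $X$ is positive (Lemma 3.1). This covers all three cases above. Their argument needs only two-point distributions, so assuming finite moments does not help.

The positive results we know of use quantitative information about the noise. The Poisson estimator of $e^m$ (Beskos et al., 2006) is nonnegative when an almost sure lower bound on $X$ is supplied. Bernoulli factories (Keane and O'Brien, 1994; Nacu and Peres, 2005) apply when $X$ lies in a known interval. Lee et al. (2014) remove the sign from an estimate with known bounds and a known positive lower bound on its mean.

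Without such information, the usual course is to run (3) with absolute values and reweight by the signs (Lyne et al., 2015; Yang et al., 2025). The resulting chain does not have $\pi$ as its marginal.

### 1.2 Intractable partition functions

The reciprocal case arises in Bayesian inference for undirected models (Murray and Ghahramani, 2004). The algorithms of Møller et al. (2006) and Murray et al. (2006) are exact, but need perfect samples from the model. Such samples can be produced from a rapidly mixing chain when a valid mixing bound is supplied (Göbel et al., 2024). Adaptive schemes such as that of Liang et al. (2016) dispense with perfect sampling and are exact in the limit.

Ordinary MCMC has a useful property that we would like to recover here: a poor choice of tuning parameters can slow convergence, but cannot change the invariant law.

## 2 The proposed estimator

The impossibility results concern *local* estimators, which query the oracle only at their input. For these, changing the oracle in one place cannot change $K$, because $K$ is fixed by the behaviour of the estimator elsewhere. Definition (2) does not require locality, and we shall use queries at other points to let $K$ respond to the noise.

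We begin with $f=\exp$. Let $Y_1,Y_2,\dots$ be independent copies of a variable $Y\ge0$, and let $R\sim\mathrm{Poisson}(\lambda)$ be independent of them. Since $\mathbb Ez^R=e^{\lambda(z-1)}$, the Poisson estimator satisfies

$$
L=\prod_{l=1}^R\Big(1+\frac{Y_l}{\lambda}\Big)\ge1,\qquad
\mathbb EL=e^{\mathbb EY},\qquad
\frac{\mathbb E[L^2]}{(\mathbb EL)^2}=e^{\mathbb E[Y^2]/\lambda}. \tag{4}
$$

It therefore suffices to find $Y(\theta)\ge0$ with mean $m(\theta)+\kappa$, for some finite constant $\kappa$.

The case $\Theta=\{1,2\}$ shows how this can be done. Query both points and set

$$
Y(1)=X(1)_++X(2)_-,\qquad Y(2)=X(2)_++X(1)_-,
$$

where $x_\pm=\max(\pm x,0)$. Both variables are nonnegative, and $\kappa=\mathbb EX(1)_-+\mathbb EX(2)_-$. Each point has passed its negative part to the other.

On an infinite space the corresponding sum may diverge, and on a continuous space a given point is never sampled again. We proceed differently. Cut the lower tail into layers, so that

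$$
m(\theta)=\mathbb E\max(X,-1)-\sum_{j\ge0}2^jp_j(\theta),\qquad
p_j(\theta)=\mathbb E\min\{(2^{-j}X_--1)_+,1\}. \tag{5}
$$

One query suffices to toss a coin with bias $p_j(\theta)$. We split each such bias $p$ into a small piece of known size and further pieces $\varphi(p)$. Each function $\varphi$ vanishes on an interval $[0,u]$ and is less than a known constant $M$.

For each piece, consider an infinite sequence of tests at independent points drawn from $\nu$. Let $\alpha$ be the probability that some test raises an alarm. We arrange that $\alpha=1$ if $\nu(p>u)>0$, and that $\alpha$ is small otherwise. Then, for almost every $\theta$,

$$
\alpha M-\varphi(p(\theta))=\alpha\,\big[M-\varphi(p(\theta))\big], \tag{6}
$$

because either $\alpha=1$ or $\varphi(p(\theta))=0$.

The left-hand side is the term we want, plus a constant. The right-hand side is a product of two quantities that have nonnegative unbiased estimators. We never need to decide which alternative holds. Since $\alpha$ is small for the pieces that vanish, the added constants have a finite sum.

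### 2.1 Mathematical properties of the estimator

Define the lower-tail envelope of an oracle by

$$
S(t)=\sup_\theta P_\theta(X<-t),\qquad t\ge0.
$$

The full construction and the proof of the following result are in Appendix A.

**Theorem 1.** *Let $f=\exp$. There is a single estimator $L\ge1$, with no tuning parameters and an expected number of queries bounded by an absolute constant, for which (i) and (ii) hold.*

*(i) It is exact for every oracle with $\int_0^\infty S(t)\,dt<\infty$.*

*(ii) If $\sup_\theta\mathbb E|X|^{2+\delta}<\infty$ for some $\delta>0$, then also $s(L)<\infty$.*

*The condition in (i) is sharp in the following sense.*

*(iii) Let $\Theta=\{1,2,\dots\}$ and let $\nu$ charge every point. Let $S_0:[0,\infty)\to[0,1]$ be non-increasing and right-continuous, with $\int_0^\infty S_0=\infty$. Then no estimator is exact for all uniformly integrable oracles with $S\le S_0$.*

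The estimator is not told $S$, $\delta$ or any moment bound. No continuity in $\theta$ is assumed. In contrast, part (iii) holds even if $S_0$ is known.

A bound on $s(L)$ controls the performance of the chain. Write $\mathrm{var}_{\rm PM}(g)$ for the asymptotic variance of stationary ergodic averages of $g(\theta)$ under (3). Write $\mathrm{var}_{\rm MH}(g)$ for the same quantity under the ideal Metropolis–Hastings chain with proposal $Q$.

**Proposition 2.** *If $L>0$ is exact and $s(L)<\infty$, then every $g\in L^2(\pi)$ satisfies*

$$
\mathrm{var}_{\rm PM}(g)+\mathrm{Var}_\pi(g)\le 2s(L)\,\big[\mathrm{var}_{\rm MH}(g)+\mathrm{Var}_\pi(g)\big].
$$

Results of this kind are due to Deligiannidis and Lee (2018) and Sherlock (2024). Appendix B adapts Sherlock's argument to noise whose law depends on $\theta$. Thus, under (ii), the usual Monte Carlo rate is retained whenever the ideal chain has it.

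### 2.2 Extension to other functions of the mean

A signed estimate of $\log f(m)$ can be obtained by standard debiasing and then passed to Theorem 1. This gives the following result, which is also proved in Appendix B.

**Corollary 3.** *Let $I$ be an open interval and let $f:I\to(0,\infty)$ be twice continuously differentiable. There is an estimator $L\ge1$, depending only on $f$, whose expected number of queries is bounded by an absolute constant and which has the following property. If $m(\Theta)$ lies in a compact subset of $I$ and $\sup_\theta\mathbb E[X^6]<\infty$, then $L$ is exact and $s(L)<\infty$.*

Neither the compact set nor the moment bound needs to be known. Taking $I=(0,\infty)$ covers $f(m)=m$ and $f(m)=1/m$, the two remaining cases of Section 1.

### 2.3 Achieving polynomial cost

Theorem 1 gives a finite variance, which may nonetheless be large. For undirected models we can control both cost and variance explicitly.

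Let $\Theta=[0,1)^k$, and let $\mu$ be a probability measure on configurations from which we can draw. Suppose that we can evaluate a function $H_\theta(x)$ satisfying

$$
|H_\theta(x)|\le B,\qquad |H_\theta(x)-H_{\theta'}(x)|\le B\|\theta-\theta'\|_\infty \tag{7}
$$

for a known integer $B\ge1$. Put $Z(\theta)=\int e^{H_\theta}d\mu$. The posterior given $N$ observations has density proportional to $a(\theta)Z(\theta)^{-N}$, with $a$ known.

For $\beta\in[0,1]$, let $G_{\beta,\theta}$ be a Markov kernel preserving $e^{\beta H_\theta}\mu$, such as a Gibbs update. Define its uniform mixing time by

$$
\tau=\inf\Big\{t\ge1:\ \sup_{\beta,\theta,x,x'}\big\|G^t_{\beta,\theta}(x,\cdot)-G^t_{\beta,\theta}(x',\cdot)\big\|_{\rm TV}\le\tfrac12\Big\}.
$$

This quantity is unknown and may be infinite. Cost is the total number of draws from $\mu$, kernel steps and evaluations of $H$.

**Theorem 4.** *For every integer $T\ge1$ there is an estimator $L\ge1$ of expected cost*

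$$
O\big(N^2B^4k^2\log^2(2B)\,T\big)
$$

*for which (i) and (ii) hold.*

*(i) For every model satisfying (7), there is $K\in(0,\infty)$ such that $\mathbb EL(\theta)=KZ(\theta)^{-N}$ for all $\theta$.*

*(ii) If $T\ge\tau$, then $s(L)\le2$.*

*No local estimator can give both guarantees at polynomial cost.*

*(iii) Let $k=1$ and $B\ge2$. Let $\mu$ be uniform on the circle, and let $G$ be the Metropolis kernel with independent proposals from $\mu$. Suppose that an estimator evaluates $H_\theta$ only at its input $\theta$ and satisfies (i). For the model $H\equiv0$, which has $\tau=1$, its number $\Gamma$ of evaluations at input $1/2$ satisfies*

$$
\mathbb E\Gamma\cdot s(L)\ge(e^{B/2}-1)/4.
$$

The proof is in Appendix C. It applies the two-point idea directly, on a sequence of grids. The grids have exponentially many cells, but each draw of $Y$ visits at most two of them.

## 3 Illustrative examples

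**Differential equation models.** Suppose that a bounded log-likelihood $\ell(\theta)$ depends on the solution of an ODE. Let $\ell_j$ be its approximation by a second-order solver with $2^j$ steps, and set $\ell_{-1}=0$. Assume that $\sup_\theta|\ell_j-\ell|\le C4^{-j}$, where $C$ is unknown.

Draw $J$ with probabilities $\rho_j=\frac23 3^{-j}$, $j\ge0$, and put $X=(\ell_J-\ell_{J-1})/\rho_J$. This estimate has mean $\ell$ and finite expected cost. It is uniformly bounded, though we do not know the bound. Theorem 1 therefore gives a reversible chain for the posterior with no discretisation bias, finite expected cost per step and $s(L)<\infty$.

**Boltzmann machines.** Consider spins in $\{-1,1\}$, with $k$ couplings and fields each ranging over $[-w,w)$. After rescaling the parameters, (7) holds with $B=\lceil2wk\rceil$. Theorem 4 gives a chain with the correct posterior as its invariant marginal, at an expected cost per step polynomial in $k$, $w$, $N$ and $T$. This holds on every graph and at every interaction strength. If $T\ge\tau$, Proposition 2 compares this chain with the ideal one up to a factor of four.

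## 4 Conclusions and further directions

For unbiased estimates of a log-density, integrability of the lower-tail envelope is the threshold for the existence of exact estimators. Uniform moment bounds give finite variance as well, for the exponential, the identity and the reciprocal. None of the bounds needs to be known. These results are consistent with those of Jacob and Thiery, because our constant $K$ depends on the oracle. For the same reason, the estimators do not directly provide marginal likelihoods.

We have not optimised the constants or tested the estimators numerically. The variance bound in Theorem 4 requires mixing over the whole parameter box, and it would be useful to require this only near the bulk of the posterior. Finally, Murray and Ghahramani (2004) conjectured that general undirected models admit no tractable exact MCMC scheme. We obtain exactness at polynomial expected cost per step, but make no claim of rapid convergence for models that are themselves hard to simulate.

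## Appendix A – Proof of Theorem 1

In this appendix $C$ denotes an absolute constant that may change from line to line. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

We first estimate the two factors on the right of (6). The first lemma combines the polynomial envelopes of Nacu and Peres (2005) and Łatuszyński et al. (2011) with a randomly chosen level.

**Lemma A1.** *Let $n\ge1$ be an integer. Let $h:[0,1]\to[1,3]$ have a Lipschitz derivative, with $p|h''(p)|\le n/2$ almost everywhere. From tosses of a coin with unknown bias $p$, one can generate $\hat h\ge0$ with $\mathbb E\hat h=h(p)$ and $\|\hat h\|_2\le5$, using $4n$ tosses on average.*

*Proof.* Let $F_t$ be the frequency of heads in the first $t$ tosses, and set

$$
D_t=h(F_{2t})-\mathbb E[h(F_t)\mid F_{2t}].
$$

The conditional law of $tF_t$ is hypergeometric, so $D_t$ can be computed without knowing $p$. Given $F_{2t}=x$, the variable $F_t$ has mean $x$ and variance $x(1-x)/(2t-1)$.

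For $x\in(0,1]$ and $y\in[0,1]$, Taylor's formula and $\log z\le z-1$ give

$$
|h(y)-h(x)-h'(x)(y-x)|\le\frac n2\Big(y\log\frac yx-y+x\Big)\le\frac n2\,\frac{(y-x)^2}{x}.
$$

Hence $|D_t|\le n/(2t)$. This also holds when $F_{2t}=0$, since then $D_t=0$.

Draw $J$ independently with probabilities $\rho_j=\frac233^{-j}$, $j\ge0$, and return

$$
\hat h=h(F_n)-1+\frac{D_{n2^J}+2^{-J-1}}{\rho_J}.
$$

The numerator lies in $[0,2^{-J}]$, so $\hat h\ge0$. The expectations telescope to $\lim_j\mathbb Eh(F_{n2^j})=h(p)$. Moreover,

$$
\|\hat h\|_2\le2+\Big(\sum_j4^{-j}/\rho_j\Big)^{1/2}=2+\sqrt6<5.
$$

The expected number of tosses is $\sum_j\rho_j\,n2^{j+1}=4n$. ∎

For the next two lemmas, suppose that at each $\theta$ we can toss a coin with measurable bias $p(\theta)$. The alarm is a test of power one in the sense of Robbins (1970).

**Lemma A2.** *For integers $i,b\ge1$ one can generate $\hat\alpha\ge0$, with mean $\alpha\in[0,1]$ and finite second moment, using at most $Cb2^i$ tosses on average, such that:*

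*(a) if $\nu(p>2^{-i})>0$, then $\alpha=1$;*

*(b) otherwise, $\alpha\le2e^{-b}$ and $\mathbb E[\hat\alpha^2]\le Ce^{-b}$.*

*Proof.* Test number $n\ge1$ draws a fresh point from $\nu$ and tosses its coin $3bn^32^i$ times. It raises an alarm if the frequency of heads is at least $(1+1/n)2^{-i}$. Let $\zeta\le\infty$ be the index of the first alarm, and put $\alpha=\mathbb P(\zeta<\infty)$.

Draw $J\ge1$ independently with probabilities $w_n\propto n^{-6}$. Run the first $J$ tests and return $\hat\alpha=\mathbf 1\{\zeta=J\}/w_J$. Then

$$
\mathbb E\hat\alpha=\alpha,\qquad \mathbb E[\hat\alpha^2]=\sum_n\mathbb P(\zeta=n)/w_n.
$$

The expected number of tosses is at most $3b2^i\sum_nw_nn^4\le Cb2^i$.

In case (a), the weak law of large numbers and Fatou's lemma show that the alarm probabilities have lower limit at least $\nu(p>2^{-i})>0$. The tests are independent, so $\mathbb P(\zeta\ge n)$ decays geometrically. Thus $\alpha=1$ and the second moment is finite.

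In case (b), the number of heads in test $n$ is stochastically dominated by a binomial variable with mean $3bn^3$. By Chernoff's bound, its alarm probability is at most $\exp(-n^{-2}\cdot3bn^3/3)=e^{-bn}$. Summing over $n$ gives both estimates. ∎

**Lemma A3.** *Let $r\ge0$ be an integer and put $p^*=\sup_\theta p(\theta)$. Using at most $C2^r$ tosses on average, and without knowing $p^*$, one can generate $V(\theta)\ge0$ such that*

$$
\mathbb EV(\theta)=c-p(\theta)\quad\text{for almost every }\theta,
$$

*where $0\le c\le C(p^*+2^{-r})$ does not depend on $\theta$. For every $\theta$ we have $\mathbb EV(\theta)\le c$. The quantity $\sup_\theta\|V(\theta)\|_2$ is finite, and is at most $C2^{-r}$ if $p^*\le2^{-r}$.*

*Proof.* Define

$$
\psi(x)=\begin{cases}x,&0\le x\le1,\\ x-(x-1)^2/4,&1\le x\le3,\\ 2,&x\ge3.\end{cases}
$$

On $[0,1]$, put $\psi_i(p)=2^{-i}\psi(2^ip)$ and $\varphi_i=\psi_{i-1}-\psi_i$. Since $\psi_0(p)=p$,

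$$
p=\psi_r(p)+\sum_{i=1}^r\varphi_i(p). \tag{8}
$$

The function $2\psi(x/2)-\psi(x)$ vanishes on $[0,1]$ and is non-decreasing with limit $2$. Therefore $\varphi_i$ vanishes on $[0,2^{-i}]$, and $0\le2^i\varphi_i\le2$. It follows that

$$
h_*=3-2^r\psi_r,\qquad h_i=3-2^i\varphi_i
$$

take values in $[1,3]$. From $-\frac32\le x\psi''(x)\le0$ we obtain $p|h_*''|\le\frac322^r$ and $p|h_i''|\le\frac322^i$. Lemma A1 thus applies with $n=2^{r+2}$ and $n=2^{i+2}$ respectively.

Generate $\hat h_*$ and $\hat h_1,\dots,\hat h_r$ from the coin at $\theta$. Independently, generate $\hat\alpha_i$ from Lemma A2 with $b_i=2(r-i)+1$. Set

$$
V(\theta)=2^{-r}\hat h_*+\sum_{i=1}^r2^{-i}\hat\alpha_i\hat h_i .
$$

The expected number of tosses is at most $C2^r+C\sum_ib_i2^i\le C2^r$. The mean is

$$
\mathbb EV(\theta)=c-\psi_r(p(\theta))-\sum_{i=1}^r\alpha_i\varphi_i(p(\theta)),\qquad
c=3\Big(2^{-r}+\sum_{i=1}^r\alpha_i2^{-i}\Big).
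$$

For each $i$, either $\alpha_i=1$ or $\varphi_i(p(\theta))=0$ almost everywhere. By (8), the mean therefore equals $c-p(\theta)$ almost everywhere.

Indices in case (a) of Lemma A2 satisfy $2^{-i}<p^*$, so they contribute at most $6p^*$ to $c$. The others contribute at most $6\sum_i2^{-i}e^{-2(r-i)}\le C2^{-r}$.

By independence,

$$
\|V(\theta)\|_2\le5\cdot2^{-r}+5\sum_{i=1}^r2^{-i}\|\hat\alpha_i\|_2 .
$$

The right-hand side is finite and does not depend on $\theta$. If $p^*\le2^{-r}$, then every index is in case (b), and the bound is at most $C2^{-r}\sum_{l\ge0}(2/e)^l\le C2^{-r}$. ∎

**Proof of (i).** For $j\ge0$, let $r_j$ be the least integer with $2^{r_j}\ge4^j(j+1)^4$. Apply Lemma A3 to the coins $p_j$ of (5), with $r=r_j$, to obtain $V_j$ and $c_j$. Draw $J$ with probabilities $\rho_j\propto4^{-j}(j+1)^{-6}$, draw $X\sim P_\theta$, and set

$$
Y(\theta)=1+\max(X,-1)+\frac{2^JV_J(\theta)}{\rho_J}\ \ge0 .
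$$

The expected number of queries is at most $1+C\sum_j\rho_j2^{r_j}\le C$.

Since $p_j\le S(2^j)$ and $\sum_j2^jS(2^j)\le2\int_0^\infty S$, we have

$$
\kappa:=1+\sum_j2^jc_j\le1+C\sum_j\big(2^jS(2^j)+2^{-j}\big)<\infty .
$$

Hence $\mathbb EY(\theta)$ is finite everywhere. By (5), it equals $m(\theta)+\kappa$ outside a countable union of null sets. Define $L$ by (4) with $\lambda=1$. Then (2) holds with $K=e^\kappa$. ∎

**Proof of (ii).** Markov's inequality gives $S(t)=O(t^{-2-\delta})$. Thus $S$ is integrable, and $S(2^j)\le2^{-r_j}$ for all sufficiently large $j$. For such $j$, Lemma A3 gives

$$
\frac{4^j\,\mathbb E[V_j(\theta)^2]}{\rho_j}\le C\,4^j\cdot16^{-j}(j+1)^{-8}\cdot4^j(j+1)^6=\frac{C}{(j+1)^2}.
$$

Each of the finitely many other terms is bounded uniformly in $\theta$. So is $\mathbb E[X^2]$. Hence $\sup_\theta\mathbb E[Y(\theta)^2]<\infty$, and (4) gives $s(L)<\infty$. ∎

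**Proof of (iii).** We iterate the contamination argument of Jacob and Thiery (2015). Suppose that an estimator $L$ is exact on the stated class, and let $\Gamma$ be its number of queries.

If two oracles satisfy $P'_\vartheta\ge(1-\varepsilon)P_\vartheta$ for every $\vartheta$, then each query to $P'$ can independently be answered from $P$ with probability $1-\varepsilon$. Since $L\ge0$, it follows that

$$
\mathbb E_{P'}L(\theta)\ge\mathbb E_P\big[L(\theta)(1-\varepsilon)^\Gamma\big]. \tag{9}
$$

The right-hand side increases to $\mathbb E_PL(\theta)$ as $\varepsilon\downarrow0$.

Let $P^0$ return zero everywhere. Given $P^{n-1}$, choose $\varepsilon_n\in(0,1)$, no larger than its predecessors, such that

$$
\mathbb E_{P^{n-1}}\big[L(n)(1-\varepsilon_n)^\Gamma\big]\ge e^{-1/(2n)}\,\mathbb E_{P^{n-1}}L(n).
$$

Form $P^n$ by replacing the law at the point $n$ with that of a variable $X\le0$ satisfying

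$$
\mathbb P(X<-t)=\min\{\varepsilon_n,S_0(t)\}\,\mathbf 1\{t<u_n\},\qquad t\ge0.
$$

Since $\int\min(\varepsilon_n,S_0)\ge\varepsilon_n\int S_0=\infty$, we may choose a finite $u_n$ for which $\mathbb EX=-1/n$.

Let $P^\infty$ contain all the replacements. Every one of these oracles has $S\le S_0$. Each is uniformly integrable, because the individual laws have bounded support and their first absolute moments tend to zero. Let $K_l\in(0,\infty)$ be the constant in (2) for $P^l$.

For $n\le l\le\infty$ we have $P^l\ge(1-\varepsilon_n)P^{n-1}$ at every point. Applying (9) at $\theta=n$ gives

$$
K_l\,e^{-1/n}\ge e^{-1/(2n)}K_{n-1}.
$$

Use this with $l=n$ repeatedly, and then with $l=\infty$. We obtain $K_\infty\ge K_0\exp\big(\sum_{i\le n}1/(2i)\big)$ for every $n$, which is impossible. ∎

## Appendix B – Proofs of Proposition 2 and Corollary 3

**Proof of Proposition 2.** We may assume that $g$ is centred. For a reversible kernel with Dirichlet form $\mathcal E$, the standard variational formula (see Sherlock, 2024, Section 2.2) is

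$$
\mathrm{var}(g)+\|g\|_2^2=\sup_{F\in L^2}\big\{4\langle g,F\rangle-2\mathcal E(F)\big\}. \tag{10}
$$

Describe the pseudo-marginal state by $(\theta,w)$, where $w=L(\theta)/\mathbb EL(\theta)$. Below, $\mathbb E$ averages over independent fresh draws $w$ and $w'$ at $\theta$ and $\theta'$. Given $F$ on the extended space, put $\bar F(\theta)=\mathbb E[wF(\theta,w)]$. This is the conditional mean of $F$ given $\theta$ under the invariant law. Hence $\bar F\in L^2(\pi)$ and $\langle g,F\rangle=\langle g,\bar F\rangle_\pi$.

Write $\Delta F=F(\theta,w)-F(\theta',w')$. By the Cauchy–Schwarz inequality,

$$
\begin{aligned}
|\bar F(\theta)-\bar F(\theta')|^2=|\mathbb E[ww'\Delta F]|^2
&\le\mathbb E[ww'(w\vee w')]\;\mathbb E[(w\wedge w')(\Delta F)^2]\\
&\le2s(L)\,\mathbb E[(w\wedge w')(\Delta F)^2].
\end{aligned}
$$

If $r$ is the ideal Metropolis–Hastings ratio, then $w\wedge rw'\ge(1\wedge r)(w\wedge w')$. Integration therefore gives $\mathcal E_{\rm MH}(\bar F)\le2s(L)\,\mathcal E_{\rm PM}(F)$. Substituting this in (10), and rescaling $\bar F$ by $2s(L)$, proves the claim. ∎

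**Proof of Corollary 3.** We use the antithetic differences of Blanchet and Glynn (2015). Constants here may depend on $f$ and the oracle, but not on $\theta$ or $j$.

Put $g=\log f$. Let $g_j$ equal $g$ clipped to $[-j,j]$ on $I$, and zero outside $I$. In particular $g_0=0$. Let $A_j$ and $A_j'$ be independent averages of $2^j$ queries at $\theta$, and set

$$
\Delta_j=g_{j+1}\Big(\frac{A_j+A_j'}2\Big)-\frac{g_j(A_j)+g_j(A_j')}2 .
$$

Choose $\eta>0$ so that all the intervals $[m(\theta)-\eta,m(\theta)+\eta]$ lie in one compact subinterval of $I$. For large $j$, we have $g_j=g$ on this subinterval.

The moment assumption gives $\mathbb E|A_j-m|^6\le C8^{-j}$. Hence both averages are within $\eta$ of $m$, except on an event of probability at most $C8^{-j}$. Off this event, $|\Delta_j|\le C(A_j-A_j')^2$ for large $j$. In all cases $|\Delta_j|\le2j+1$. Therefore

$$
\mathbb E|\Delta_j|^3\le C(j+1)^38^{-j},\qquad
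\sum_{j\ge0}\mathbb E\Delta_j=\lim_j\mathbb Eg_j(A_j)=g(m).
$$

Draw $J$ with probabilities $\rho_j\propto2^{-5j/4}$, and set $X'=\Delta_J/\rho_J$. The expected number of queries is the absolute constant $\sum_j\rho_j2^{j+1}$. The mean of $X'$ is $\log f(m(\theta))$, and

$$
\sup_\theta\mathbb E|X'|^3\le C\sum_j(j+1)^32^{-j/2}<\infty .
$$

Apply Theorem 1 to the oracle $X'$. ∎

## Appendix C – Proof of Theorem 4

Fix

$$
q=32k\lceil\log_2(2B)\rceil,\qquad M=2qB^2,\qquad n=2^{14}q,\qquad \delta_j=2^{-3j/8}.
$$

For $j\ge0$, let $\mathcal V_j$ be the partition of $\Theta$ into half-open cubes of side $2^{-j}/(2B)$. These partitions are nested, and $|\mathcal V_j|=(2^{j+1}B)^k$. By the corner of a cube we mean its lowest corner.

**Step 1: estimating $Z$.** We use annealed importance sampling (Neal, 2001). Let $v$ be the corner of a cube of $\mathcal V_0$. A *run* in this cube draws $x_0\sim\mu$ and then $x_i\sim G^T_{i/M,v}(x_{i-1},\cdot)$ for $i=1,\dots,M$. For all $\theta$ in the cube, define

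$$
\xi=\frac1M\sum_{i=0}^{M-1}H_v(x_i),\qquad W(\theta)=\exp\{\xi+H_\theta(x_M)-H_v(x_M)\}.
$$

Invariance of the kernels gives, by induction on $i$ and for bounded $\phi$,

$$
\mathbb E\Big[e^{M^{-1}\sum_{l<i}H_v(x_l)}\phi(x_i)\Big]=\int\phi\,e^{iH_v/M}d\mu .
$$

Thus $\mathbb EW(\theta)=Z(\theta)$, whatever the value of $T$. By (7), $|H_\theta-H_v|\le1/2$ on the cube. Consequently $|\log W|\le2B$, and $\log W$ is $B$-Lipschitz there. In particular,

$$
\sigma:=\sup_\theta\|W(\theta)/Z(\theta)\|_q\le e^{3B}.
$$

Suppose now that $T\ge\tau$. Each transition of the run then reduces the oscillation of a function by a factor of at least two. Reveal $x_0,\dots,x_{M-1}$ in turn. Each resulting martingale difference of $\xi$ lies, conditionally on the past, in an interval of length at most $(2B/M)\sum_{l\ge0}2^{-l}=4B/M$. Hoeffding's lemma gives

$$
\mathbb Ee^{q(\xi-\mathbb E\xi)}\le e^{2q^2B^2/M}=e^q.
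$$

By Jensen's inequality, $e^{\mathbb E\xi}\le Z(v)$. Also $W(\theta)\le e^{1/2}e^\xi$ and $Z(\theta)\ge e^{-1/2}Z(v)$. Hence

$$
\sigma\le e^2<8\qquad\text{if }T\ge\tau. \tag{11}
$$

**Step 2: a series for $\log Z$.** Let $A_j(\theta)$ and $A_j'(\theta)$ be the averages of $W(\theta)$ over two independent batches of $n2^j$ runs. Put $D_j=\log(A_j/A_j')$ and

$$
\Delta_j=\log\frac{A_j+A_j'}2-\frac{\log A_j+\log A_j'}2=\log\cosh(D_j/2).
$$

Then $0\le\Delta_j\le\min(D_j^2/8,\,2B)$. By the law of large numbers and bounded convergence,

$$
\log Z(\theta)=\mathbb E\log A_0(\theta)+\sum_{j\ge0}\mathbb E\Delta_j(\theta). \tag{12}
$$

For a cube $c\in\mathcal V_j$ with corner $u$, define

$$
I_j(c)=\mathbf 1\{|D_j(u)|>\delta_j\},\qquad \gamma_j(c)=\mathbb EI_j(c).
$$

The function $D_j$ is $2B$-Lipschitz on $c$. If $I_j(c)=0$, then $|D_j|\le\delta_j+2^{-j}\le2\delta_j$ throughout $c$. Thus, when both sides are computed from the same runs,

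$$
\Delta_j(\theta)\le\delta_j^2+2B\,I_j(c)\qquad\text{for all }\theta\in c. \tag{13}
$$

Symmetrisation and Khintchine's inequality give

$$
\|A_j/Z-1\|_q\le2\sigma\sqrt{q/(n2^j)}.
$$

If $A_j/Z$ and $A_j'/Z$ are both within $\delta_j/4$ of one, then $|D_j|\le2\delta_j/3$. Markov's inequality therefore yields

$$
\gamma_j(c)\le2(\sigma/16)^q\,2^{-qj/8}. \tag{14}
$$

Since $q/8\ge4k$ and $\sigma<\infty$, the sum $\sum_j\sum_{c\in\mathcal V_j}\gamma_j(c)$ is finite for every model.

**Step 3: proof of (i) and of the cost bound.** Let $c_\theta\in\mathcal V_j$ contain $\theta$. Compute $\Delta_j(\theta)$ and $I_j(c_\theta)$ from the same runs. Choose $c'$ uniformly from $\mathcal V_j$, and compute $I_j(c')$ from fresh runs. Set

$$
U_j=\delta_j^2-\Delta_j(\theta)+2B\,I_j(c_\theta)+2B\,|\mathcal V_j|\,\mathbf 1\{c'\ne c_\theta\}\,I_j(c').
$$

By (13), $U_j\ge0$. Its last two terms have total mean $2B\sum_{c\in\mathcal V_j}\gamma_j(c)$, which does not depend on $\theta$.

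Draw $J$ with probabilities $\rho_j=(1-2^{-5/4})2^{-5j/4}$, and put

$$
Y=2B-\log A_0(\theta)+U_J/\rho_J\ \ge0 .
$$

By (12), $\mathbb EY=\kappa-\log Z(\theta)$ for every $\theta$, where

$$
\kappa=2B+\sum_j\delta_j^2+2B\sum_j\sum_{c\in\mathcal V_j}\gamma_j(c)<\infty .
$$

Apply (4) to $NY$ with $\lambda=2000N^2B^2$. This proves (i), with $K=e^{N\kappa}$.

One copy of $Y$ uses $n+4n\sum_j\rho_j2^j=O(n)$ runs on average, and each run costs $O(MT)$. The expected cost of $L$ is therefore $O(\lambda nMT)=O(N^2B^4q^2T)$, as stated.

**Step 4: proof of (ii).** If $T\ge\tau$, then (11) and (14) give

$$
|\mathcal V_j|^2\max_c\gamma_j(c)\le2\,(2B)^{2k}\,2^{-q}\,2^{2kj-4kj}\le2\cdot4^{-j}.
$$

Since $U_j\ge0$ and $\Delta_j\ge0$, we may drop $\Delta_j$ when bounding $U_j^2$. This gives

$$
\mathbb E[U_j^2]\le3\big(\delta_j^4+16B^24^{-j}\big)\le51B^22^{-3j/2}.
$$

As $\rho_j\ge\frac122^{-5j/4}$, it follows that

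$$
\|Y\|_2\le4B+\Big(102B^2\sum_{j\ge0}2^{-j/4}\Big)^{1/2}\le30B .
$$

By (4), $s(L)\le\exp(900/2000)<2$.

**Step 5: proof of (iii).** The kernel is implemented by evaluating $H_\theta$, and these evaluations are counted in $\Gamma$. Let $A$ be an arc of measure $\varepsilon=1/(e^{B/2}-1)<1$. The model $H^A_\theta=B\theta\,\mathbf 1_A$ satisfies (7), and its partition function at $\theta=1/2$ equals $2$.

At input $0$, a local estimator cannot distinguish $H^A$ from the zero model. The two models therefore have the same constant $K$. At input $1/2$, the two executions agree unless a point of $A$ is queried. Write $\mathbb E_0$ for expectation under the zero model. Since $L\ge0$,

$$
K/2\ge K2^{-N}\ge\mathbb E_0[L\,;\,A\text{ is missed}]=K-\mathbb E_0[L\,;\,A\text{ is hit}].
$$

Now place $A$ uniformly at random, independently of the execution under the zero model. The probability of a hit is at most $\varepsilon\,\mathbb E_0\Gamma$. The Cauchy–Schwarz inequality gives

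$$
K^2/4\le\varepsilon\,\mathbb E_0\Gamma\cdot\mathbb E_0[L^2].
$$

Since $\mathbb E_0L=K$, this is the required bound. ∎
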